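\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\conjref}[1]{Conjecture~\ref{#1}}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\Hom{\mathrm{Hom}}
\def\gr{\mathrm{gr}\,}
\def\wt{\mathrm{wt}}

\begin{document}

\title[Cyclic Maps and the Degrees of Gottlieb Elements]{Cyclic Maps and
the Degrees of Rational Gottlieb Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


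\begin{abstract}
Lupton and Smith showed that a cyclic map $A \to X$ into a finite
complex is rationally trivial if $A$ has no rational cohomology in odd
degrees. The $2N$-conjecture predicts that only the odd degrees below
$2N$ matter, where $N$ is the top degree of $H^*(X;\Q)$. We prove this
sharp bound for coformal spaces, for formal spaces with evenly graded
cohomology, and for compact K\"ahler manifolds. For an arbitrary finite
complex we prove it for terminal Gottlieb elements. For all formal
spaces we prove the bound with $3N$ in place of $2N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A based map $f \colon A \to X$ is \emph{cyclic}, in the sense of
Varadarajan \cite{Var}, if $(f \mid 1) \colon A \vee X \to X$ extends
over $A \times X$. Write $G(A,X)$ for the set of homotopy classes of
such maps. Taking $A = S^q$ gives the \emph{Gottlieb group} $G_q(X)$ of
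\cite{Go1}. F\'elix and Halperin proved that $G_q(X_\Q) = 0$ for even
$q$ when $X$ has finite rational category \cite[Th.III]{F-H}. Lupton
and Smith extended this from spheres to other domains.

\begin{theorem}[{\cite[Th.3.2, Cor.3.4]{L-S}}]\label{thm:LS}
Suppose $X$ has finite rational category and
$H^{\mathrm{odd}}(A;\Q) = 0$. Then any map $A \to X$ that factors
rationally through an $H$-space is rationally trivial. In particular,
$G(A_\Q,X_\Q)$ is trivial.
\end{theorem}

F\'elix and Lupton subsequently reduced the classification of rational
cyclic maps to the calculation of Gottlieb groups.

\begin{theorem}[{\cite[Th.1.6, Th.1.10]{F-L}}]\label{thm:FL}
Let $X$ be a simply connected finite complex.
\begin{enumerate}
\item There is a bijection
$G(A,X_\Q) \cong \bigoplus_q \Hom\big(H_q(A;\Q),G_q(X_\Q)\big)$.
\item The connecting map $\partial \colon \Omega K \to X$ of a
fibration $X \to E \to K$ factors rationally through a product of
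odd-dimensional spheres, whose dimensions are the degrees of a basis
for the image of $\partial_\#\otimes\Q$.
\end{enumerate}
\end{theorem}

Neither theorem says \emph{which} odd degrees can contribute. The
expected answer is known as the $2N$-conjecture. Here and throughout,
$N$ is the largest integer with $H^N(X;\Q) \neq 0$.

\begin{conjecture}[{\cite[p.518]{F-H-T}}]\label{conj:2N}
If $X$ is a simply connected finite complex, then $G_q(X_\Q) = 0$ for
$q \geq 2N$.
\end{conjecture}

By \thmref{thm:FL}, this says that for cyclic maps the hypothesis of
\thmref{thm:LS} is needed only in degrees below $2N$. It holds for
elliptic spaces, which have no rational homotopy in degrees $\geq 2N$
\cite{Fr-H}. The closest earlier result for general $X$ that we know
of is due to Lupton and Smith \cite[Th.3]{L-S2}. They prove the bound
for a Gottlieb element whose differential in the minimal model is a
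single monomial.

Our first main result is \thmref{thm:terminal}. It proves the bound
$q < 2N$, for every finite complex, for all \emph{terminal} elements,
that is, for generators of the minimal model that appear in no
differential. There is no condition on the differential of the element
itself. It follows that the hypothesis of \thmref{thm:LS} is needed
only below $2N$ for maps that factor through the connecting map of a
fibration over a rational $H$-space (\corref{cor:connecting}). It also
follows that \conjref{conj:2N} holds for all coformal spaces
(\corref{cor:coformal}).

Our second main result, \thmref{thm:formal}, treats all Gottlieb
elements of a formal space, terminal or not. It shows that
$G_q(X_\Q) = 0$ for $q > 3N-3$. Moreover, \conjref{conj:2N} holds
unless the Poincar\'e polynomial of $X$ vanishes at the primitive $m$th
roots of unity for some odd $m$ with $N+2 \leq m \leq 3N/2$. This
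exception cannot occur if the cohomology is evenly graded, or if $X$ is
a compact K\"ahler manifold (\corref{cor:even and Kahler}). The
resulting improvement of \thmref{thm:LS} is \corref{cor:cyclic}. The
examples of \secref{sec:examples} show that $2N$ cannot be lowered. We
do not prove \conjref{conj:2N} in full, and we end by saying what is
left.

Several ideas come from earlier work. The proof of
\thmref{thm:terminal} was suggested by Mathew's theorem on the
uniqueness of residue fields of noetherian rational
$\mathbf{E}_\infty$-rings \cite[Th.1.2]{Mat}. We do not use that
theorem, but give a direct argument for the case we need, in which
Halperin's passage to the pure model \cite{Hal} also plays a part. The
use of finiteness properties of the holonomy action goes back to
\cite{FHJLT}. \thmref{thm:weights} is a weighted relative of the
Gottlieb--Stallings theorem on centres and Euler characteristics
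\cite{Sta}. For ordinary Koszul Lie algebras, Blumer \cite[Sec.3]{Blu}
has shown that a central element forces roots of unity among the roots
of the Poincar\'e polynomial.

From now on, $X$ is a simply connected finite complex that is not
rationally contractible, and $A$ is a simply connected CW complex of
finite type. We write $(\Lambda V,d)$ for the Sullivan minimal model of
$X$, and $P_X(t) = \sum_j b_jt^j$ for its Poincar\'e polynomial.
Unexplained terminology is that of \cite{F-H-T}.

\section{Generalities on Gottlieb Elements}\label{sec:general}

The group $G_q(X_\Q)$ is non-zero exactly when there are an element
$v \in V^q$ and a derivation $\theta$ of $\Lambda V$, of degree $-q$,
with $[d,\theta] = 0$ and $\theta(v) = 1$ \cite[Sec.29(d)]{F-H-T}. In
that case $q$ is odd, by \cite[Th.III]{F-H}.

\begin{definition}[cf.~\cite{L-S2}]
A generator $v$ is \emph{terminal} if, for some choice of the space of
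generators, we have $V = \langle v \rangle \oplus V'$ with
$d(V) \subseteq \Lambda V'$.
\end{definition}

For a terminal element we may take $\theta = \partial/\partial v$, so
its degree is odd. We record two sources of terminal elements.

\begin{lemma}\label{lem:homogeneous}
Suppose $d(V) \subseteq \Lambda^\ell V$ for a single integer $\ell$. If
$G_q(X_\Q) \neq 0$, then there is a terminal element of degree $q$.
\end{lemma}

\begin{proof}
Take $v$ and $\theta$ as above, and let $\theta_0$ be the component of
$\theta$ that lowers word length by one. Since $d$ is homogeneous,
$[d,\theta_0] = 0$. With $V' = V \cap \ker\theta_0$ we have
$\theta_0 = \partial/\partial v$. For $y \in V$ we find
$\theta_0(dy) = \pm d\theta_0(y) = 0$, and so $dy \in \Lambda V'$.
\end{proof}

\begin{lemma}\label{lem:connecting}
Let $X \to E \to K$ be a fibration, with $K$ simply connected of finite
type and $K_\Q$ an $H$-space. If
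$\partial_\# \colon \pi_{q+1}(K)\otimes\Q \to \pi_q(X)\otimes\Q$ is
non-zero, then there is a terminal element of degree $q$.
\end{lemma}

\begin{proof}
Since $K_\Q$ is a product of Eilenberg--Mac\,Lane spaces, we may
rationalize and pull back to a fibration
$X_\Q \to E' \to K(\Q,q+1)$ in which $\partial_\#$ is injective. Then
$X$ has a model $\mathcal{M}_{E'} \otimes \Lambda(v)$, where
$\mathcal{M}_{E'}$ is the minimal model of $E'$ and
$dv \in \mathcal{M}_{E'}$ represents the pullback of the fundamental
class. The map $E' \to K(\Q,q+1)$ is zero on homotopy groups, so $dv$
is decomposable. Thus this model is minimal, and $v$ is terminal.
\end{proof}

Next we set up the holonomy action. Let $\Bbbk$ be $\Q$ or $\C$, and
let $C = (\Lambda W,d)$ be a minimal Sullivan algebra over $\Bbbk$ with
$W = W^{\geq 2}$ finite dimensional. Let
$\cP = C \otimes \Lambda\overline{W}$ be its acyclic closure, so that
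$H(\cP) = \Bbbk$ and $d\cP \subseteq C^+\cP$. The algebra
$$\cU_C = H\big(\Hom_C(\cP,\cP)\big) = \mathrm{Ext}_C(\Bbbk,\Bbbk)$$
acts on $T_C(F) = H(F \otimes_C \cP) = \mathrm{Tor}^C(F,\Bbbk)$ for
every DG $C$-module $F$. Elements of $(\cU_C)_j$ lower degree by $j$.
We use the following standard facts (see \cite{Avr} and
\cite{F-H-T2}).
\begin{enumerate}
\item[(T1)] Naturally in $C$, the algebra $\cU_C$ is the enveloping
algebra of the homotopy Lie algebra $L_C$, where $(L_C)_j$ is dual to
$W^{j+1}$. In particular it is noetherian. The module
$T_C(\Bbbk) = \Lambda\overline{W}$ is the graded dual of a free module
of rank one.
\item[(T2)] If $F = C \otimes \Lambda Z$ is a relative Sullivan
algebra, then $T_C(F) = H(\Lambda Z,\bar d)$ is the cohomology of its
fibre.
\item[(T3)] Given a morphism $C \to C'$ of such algebras and a DG
$C'$-module $F$, the natural map $T_C(F) \to T_{C'}(F)$ is
$\cU_{C'}$-linear, where $\cU_{C'}$ acts on the source through
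$\cU_{C'} \to \cU_C$.
\end{enumerate}

In the next result $F$ need only be graded by $\Z/2$.

\begin{lemma}\label{lem:noetherian}
Suppose $\dim H(F) < \infty$. Then $T = T_C(F)$ has an exhaustive
filtration $0 = T_{-1} \subseteq T_0 \subseteq T_1 \subseteq \cdots$,
with $(\cU_C)_j T_i \subseteq T_{i-j}$, such that the graded dual of
$\gr T$ is a finitely generated $\cU_C$-module. Consequently, the
subspace of $T$ annihilated by $L_C$ is finite dimensional.
\end{lemma}

\begin{proof}
Filter $F \otimes_C \cP = F \otimes \Lambda\overline{W}$ by the
subspaces $F \otimes (\Lambda\overline{W})^{\leq i}$, using the degree
in $\Lambda\overline{W}$. Since $d\cP \subseteq C^+\cP$ and
$C^+ = C^{\geq 2}$, the differential is $d_F \otimes 1$ plus terms that
lower the filtration. So the associated graded complex has cohomology
$H(F) \otimes T_C(\Bbbk)$. A $C$-linear cycle of degree $-j$ in
$\Hom_C(\cP,\cP)$ lowers the filtration by $j$, and it acts on
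$H(F) \otimes T_C(\Bbbk)$ through the second factor. The leading terms
of cocycles form a $\cU_C$-submodule, as do the leading terms of
coboundaries, and their quotient is $\gr T$. By (T1), the graded dual
$M$ of $\gr T$ is a subquotient of a free module of rank $\dim H(F)$.
Hence it is finitely generated.

If $L_C$ annihilates an element of $T$, then it annihilates its leading
term in $\gr T$. The subspace of $\gr T$ annihilated by $L_C$ is dual
to $M \otimes_{\cU_C} \Bbbk$, which is finite dimensional.
\end{proof}

\section{Maps that Factor Through a Connecting Map}\label{sec:terminal}

In this section we bound the degree of a terminal element $v$. The idea
is to remove $v$ from the model and set $dv$ equal to $1$. If the
degree of $v$ is too large, the resulting algebra has local cohomology
ring. On the other hand, we will find two of its points that are
separated by a cocycle.

\begin{theorem}\label{thm:terminal}
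Let $X$ be any simply connected finite complex. Every terminal element
of its minimal model has degree at most $2N-1$.
\end{theorem}

\begin{proof}
Suppose $v$ is terminal of degree $q \geq 2N$, and put $w = q+1$. Thus
$w$ is even and $w > 2N$. Extend scalars to $\C$, and write
$B = \Lambda V'$ and $e = dv \in \Lambda^{\geq 2}V'$. Consider the Gysin
sequence
$$H^{j-w}(B) \xrightarrow{\ e\ } H^j(B) \longrightarrow H^j(X;\C)
\longrightarrow H^{j-q}(B) \xrightarrow{\ e\ } H^{j+1}(B).$$
The third map is always zero, because its target vanishes for
$j \leq N$ and its source vanishes for $j > N$. So $H(B)$ is a free
$\C[e]$-module on a copy of $H^*(X;\C)$.

Let $R = B/(e-1)B$, a commutative DG algebra graded by $\Z/w$.
Multiplication by $e-1$ is injective on both $B$ and $H(B)$. Hence
$H(R) = H(B)/(e-1)H(B)$, and
$$H^j(R) \cong H^j(X;\C) \qquad\text{for } 0 \leq j < w.$$
In particular $H(R)$ is finite dimensional, and $H^0(R) = \C$. A class
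of degree $j$, with $1 \leq j \leq N$, has a power whose degree lies in
the interval $(N,2N]$. That power is zero, since $2N < w$. Thus $H(R)$
is spanned by $1$ and nilpotent elements.

By a \emph{point} we mean a homomorphism of ungraded algebras
$\rho \colon R \to \C$ with $\rho \circ d = 0$. A point induces a
homomorphism $H(R) \to \C$, and there is at most one of these.
Therefore
\begin{equation}\label{eqn:agree}
\text{any two points agree on every cocycle of } R.
\end{equation}

Let $I$ be the ideal of $R$ generated by the elements of odd degree.
Each element of $I$ is nilpotent. The subspace $J = I + dI$ is an
ideal, the quotient $O = R/J$ is a commutative algebra, and points
correspond to homomorphisms $O \to \C$. We have $O \neq 0$. Otherwise
$1 = a + db$ with $a \in I$, and the class of $1$ in $H(R)$ would be
nilpotent. Now $O$ has countable dimension over the uncountable field
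$\C$, so the Nullstellensatz applies to it. That is, points exist, and
an element of $O$ that vanishes at every point is nilpotent.

Let $k$ be the least degree in which some point is non-zero on
$(V')^k$. Every point takes the value $1$ on the decomposable element
$e$, so $0 < k < w$. Choose $u \in (V')^k$ and a point $\rho$ with
$\rho(u) \neq 0$. Note that $k$ is even. Let $\zeta$ be a primitive
$w$th root of unity, and set $\rho'(x) = \zeta^{|x|}\rho(x)$ for
homogeneous $x \in R$. Then $\rho'$ is a point, and
$$\rho'(u) = \zeta^k\rho(u) \neq \rho(u).$$

By \lemref{lem:finite values} below, $u$ takes only finitely many
values on the set of all points. So there is a polynomial $f$ in $u$
that takes the value $1$ at the points $\tau$ with $\tau(u) = \rho(u)$,
and the value $0$ at all other points. Then $f - f^2$ is nilpotent in
$O$. Since idempotents lift modulo a nil ideal, $O$ contains an
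idempotent with the same values as $f$. By \lemref{lem:lifting} below,
this idempotent is the image of a cocycle $c \in R$. We have
$\rho(c) = 1$ and $\rho'(c) = 0$, which contradicts \eqref{eqn:agree}.
\end{proof}

It remains to supply the two lemmas. We keep the notation of the proof.

\begin{lemma}\label{lem:finite values}
The set of values $\tau(u)$, as $\tau$ ranges over all points, is
finite.
\end{lemma}

\begin{proof}
Let $C \subseteq B$ be the DG subalgebra generated by $(V')^{<k}$, with
acyclic closure $\cP$ and augmentation
$\varepsilon \colon \cP \to \C$. By minimality $du \in C$, so $C[u]$ is
a DG subalgebra of $B$. Choose $\gamma \in \cP^k$ with $d\gamma = du$,
and put $\tilde u = u - \gamma$. Then
$C[u] \otimes_C \cP = \cP \otimes \C[\tilde u]$ with $d\tilde u = 0$,
and so
$$T_C(C[u]) = \C[\tilde u].$$
This module is concentrated in degrees divisible by $k$, whereas $L_C$
is concentrated in degrees $1, \dots, k-2$. Hence $L_C$ annihilates it.

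The map $C[u] \to R$ therefore sends the classes $[\tilde u^{\,j}]$
into the subspace of $T_C(R)$ annihilated by $L_C$. This subspace is
finite dimensional by \lemref{lem:noetherian}. So $g(\tilde u)$ is a
coboundary in $R \otimes_C \cP$ for some non-zero polynomial $g$. By
the choice of $k$, every point $\tau$ vanishes on $C^+$. It thus
extends to a homomorphism
$\tau \otimes \varepsilon \colon R \otimes_C \cP \to \C$, which kills
coboundaries and sends $\tilde u$ to $\tau(u)$. We conclude that
$g\big(\tau(u)\big) = 0$.
\end{proof}

\begin{lemma}\label{lem:lifting}
Every idempotent of $O$ is the image of a cocycle of $R$.
\end{lemma}

\begin{proof}
Here we use only the grading by parity. Lift the idempotent to an even
element $f_0 \in R$, so that $f_0 - f_0^2 \in I + dI$. Let $R_0$ be the
image in $R$ of the DG algebra $\Lambda\big((V')^{\leq s}\big)$, and let
$I_0$ be the ideal of $R_0$ generated by its odd elements. For $s$
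large, $f_0$ lies in $R_0$ and is idempotent modulo the ideal
$J_0 = I_0 + dI_0$. The ideal $I_0$ is nilpotent, being generated by
finitely many odd elements.

We construct even elements $f_i \in R_0$ with $f_i \equiv f_0$ modulo
$J_0$ and $df_i \in I_0^{i+1}$. For $i = 0$ the second condition holds
because $df_0$ is odd. Given $f_i$, write $f_i - f_i^2 = a_i + db_i$,
with $a_i \in I_0$ even and $b_i \in I_0$ odd. Define
$$f_{i+1} = 3f_i^2 - 2f_i^3 - 6\,b_i\,df_i.$$
Then $f_{i+1} \equiv f_i$ modulo $J_0$, and
$$df_{i+1} = 6(f_i - f_i^2)\,df_i - 6\,db_i\,df_i = 6\,a_i\,df_i
\in I_0^{i+2}.$$
For large $i$, therefore, $f_i$ is the required cocycle.
\end{proof}

\begin{corollary}[to \thmref{thm:terminal}]\label{cor:connecting}
Let $X \to E \to K$ be a fibration, with $K$ simply connected of finite
type and $K_\Q$ an $H$-space. Then the connecting map
$\partial \colon \Omega K \to X$ is zero on rational homotopy groups in
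degrees $\geq 2N$. If $H^j(A;\Q) = 0$ for all odd $j < 2N$, then any map
$A \to X$ that factors rationally through $\partial$ is rationally
trivial.
\end{corollary}

\begin{proof}
The first assertion follows from \lemref{lem:connecting} and
\thmref{thm:terminal}. By \thmref{thm:FL}(2), the map $\partial_\Q$
then factors through a product of spaces $K(\Q,j)$ with $j$ odd and
$j < 2N$. Any map from $A$ to such a product is null-homotopic.
\end{proof}

This applies, for instance, to the orbit map of any homotopy action of
a compact connected Lie group $G$, by taking $K = BG$.

\begin{corollary}\label{cor:coformal}
\conjref{conj:2N} holds whenever the minimal model of $X$ has a
differential of homogeneous word length. In particular, it holds for
every coformal $X$. For coformal $X$, moreover, the radical of the Lie
algebra $\pi_*(\Omega X)\otimes\Q$ is concentrated in degrees
$\leq 2N-2$.
\end{corollary}

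\begin{proof}
For the first two assertions, combine \lemref{lem:homogeneous} with
\thmref{thm:terminal}. The radical is a finite dimensional ideal
\cite{FHJLT}, so an element of its top degree is central. When $d$ is
quadratic, a non-zero central element of degree $q-1$ is dual to a
terminal element of degree $q$.
\end{proof}

\section{Cyclic Maps into a Formal Space}\label{sec:formal}

An odd-degree Gottlieb element need not be terminal
\cite[Ex.3.1]{L-S2}. In this section we use a second grading in place
of that hypothesis.

We say that $(\Lambda V,d)$ has \emph{positive weights} if
$V = \bigoplus_{i \geq 1} V_{(i)}$, with each $V_{(i)}$ a finite
dimensional graded subspace, and $d$ preserves the induced
multiplicative grading by weight. For a graded vector space $M$ that is
finite dimensional in each weight, put
$$\chi_M(t) = \sum_i \big(\dim M^{\mathrm{even}}_{(i)} -
\dim M^{\mathrm{odd}}_{(i)}\big)\,t^i.$$
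A complex has the same series as its cohomology. In particular,
$\chi_X = \chi_{\Lambda V}$ is a polynomial with constant term $1$.

The weight components of a derivation that commutes with $d$ also
commute with $d$. So if $G_q(X_\Q) \neq 0$, then there are an element
$v \in V^q$ of some weight $w$ and a derivation $\theta$, lowering
degree by $q$ and weight by $w$, with $[d,\theta] = 0$ and
$\theta(v) = 1$. We call $v$ a \emph{Gottlieb element of weight $w$}.

\begin{theorem}\label{thm:weights}
Suppose the model of $X$ has positive weights and a Gottlieb element of
weight $w$. Then $\chi_X$ vanishes at every primitive $w$th root of
unity.
\end{theorem}

\begin{proof}
Let $C$ be the subalgebra generated by the $V_{(i)}$ with $i < w$. Since
$d$ is decomposable and weights are positive, $C$ is a DG subalgebra
that contains $dv$. Put $C' = C \otimes \Lambda(v)$, and write
$\Lambda V = C' \otimes \Lambda Z$, with $Z$ spanned by the remaining
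homogeneous generators. By (T2),
$$T_C(\Lambda V) = H\big(\Lambda(v) \otimes \Lambda Z\big)
\qquad\text{and}\qquad T_{C'}(\Lambda V) = H(\Lambda Z).$$

We claim that the natural map from the first of these to the second is
onto. The argument is that of \cite[Lem.1.1]{Hal2}. The derivation
$\theta$ vanishes on $C$ for reasons of weight, so it induces a
derivation $\bar\theta$ of $\Lambda(v) \otimes \Lambda Z$ that commutes
with the differential. In this algebra $v$ is a cocycle, and $v^2 = 0$.
If $y \in \Lambda Z$ is a cocycle modulo $v$, then $vy$ is a cocycle.
Hence so is $\bar\theta(vy) = y - v\bar\theta(y)$, and this element
projects to $y$. The claim follows.

The map $L_{C'} \to L_C$ is onto, and its kernel is spanned by the
element $z$ dual to $v$. By the claim and (T3), $z$ annihilates
$T_{C'}(\Lambda V)$. Now apply \lemref{lem:noetherian} to $C'$ and
$F = \Lambda V$, noting that its proof respects weights. The graded
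dual $M$ of $\gr T_{C'}(\Lambda V)$ is then a finitely generated module
over $\cU_{C'}/(z) = \cU_C$, and $\chi_M = \chi_{\Lambda Z}$.

Let $x_1, \dots, x_r$ be the odd-degree generators of $C$, and let
$y_1, \dots, y_s$ be its even-degree generators. Filter $M$ using the
Poincar\'e--Birkhoff--Witt filtration of $\cU_C$. The associated graded
module is finitely generated over the polynomial algebra on
$(L_C)_{\mathrm{even}}$, whose variables have the weights of the $x_i$.
The Hilbert--Serre theorem, applied in each parity, gives a polynomial
$Q$ with
$$\chi_{\Lambda Z}(t) = \frac{Q(t)}{\prod_i (1 - t^{\wt(x_i)})}.$$
Since $v$ has odd degree, we obtain
$$\chi_X(t) = \frac{\prod_i (1 - t^{\wt(x_i)})}
{\prod_j (1 - t^{\wt(y_j)})}\,(1-t^w)\,\chi_{\Lambda Z}(t)
= \frac{(1-t^w)\,Q(t)}{\prod_j (1 - t^{\wt(y_j)})}.$$
Each $\wt(y_j)$ lies strictly between $0$ and $w$. So the last
denominator is non-zero at a primitive $w$th root of unity.
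\end{proof}

For a formal space, $\chi_X$ is essentially the Poincar\'e polynomial.
The positivity of the Betti numbers then limits $w$.

\begin{theorem}\label{thm:formal}
Let $X$ be formal, and suppose $G_q(X_\Q) \neq 0$.
\begin{enumerate}
\item $P_X$ vanishes at some root of unity.
\item If $q \geq 2N$, then $P_X$ vanishes at the primitive $m$th roots
of unity for some odd integer $m$ with
$$N + 2 \leq m \leq \tfrac{3}{2}N \qquad\text{and}\qquad q \leq 2m-3.$$
\end{enumerate}
In all cases, $q \leq 3N-3$.
\end{theorem}

\begin{proof}
We use the bigraded model of Halperin and Stasheff \cite{H-S}. It has
$V = \bigoplus_{p \geq 0} V_p$, the differential lowers $p$ by one, and
the cohomology is concentrated in $p = 0$. Giving $V_p^q$ the weight
$p+q$ defines positive weights, for which $H^j(X;\Q)$ has weight $j$.
Thus $\chi_X(t) = P_X(-t)$. Let $v \in V_p^q$ be a Gottlieb element, of
weight $w = p+q$. By \thmref{thm:weights}, $P_X$ vanishes at the
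negatives of the primitive $w$th roots of unity. These are the
primitive $m$th roots of unity, where
$$m = \begin{cases} 2w & \text{if $w$ is odd,}\\
w & \text{if } w \equiv 0 \bmod 4,\\
w/2 & \text{if } w \equiv 2 \bmod 4.\end{cases}$$
This proves (1).

Now suppose $q \geq 2N$, so that $q \geq 2N+1$. The space $V_0$
corresponds to minimal generators of $H^*(X;\Q)$, which have degree at
most $N$. The space $V_1$ corresponds to minimal relations. These have
degree at most $2N$, because a monomial of larger degree is the product
of a generator and a monomial of degree greater than $N$, and the
latter is already a relation. Hence $p \geq 2$, and $w \geq 2N+3$.

By \lemref{lem:roots}(1) below, $m \leq 2N < w$. So we are in the third
case: $w = 2m$ with $m$ odd, and $m \geq N+2$. By
\lemref{lem:roots}(2), $m \leq 3N/2$. Finally $p = w - q$ is odd, so
$p \geq 3$ and $q \leq 2m-3$. This proves (2). The last assertion
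follows, since $2N - 1 \leq 3N-3$ for $N \geq 2$.
\end{proof}

The elementary facts that we used are as follows. Non-negative
multiples of cyclotomic polynomials have been studied by Steinberger
\cite{Ste}.

\begin{lemma}\label{lem:roots}
Let $P(t) = \sum_{j=0}^N b_jt^j$, with $N \geq 1$, all $b_j \geq 0$ and
$b_0b_N \neq 0$. Suppose $P$ vanishes at the primitive $m$th roots of
unity.
\begin{enumerate}
\item We have $m \leq 2N$.
\item If $m$ is odd, then $m \leq 3N/2$.
\item If $N = 2n$, and $b_{j-2} \leq b_j = b_{N-j}$ for all
$0 \leq j \leq n$, then $m \leq N+2$. Here $b_{-2} = b_{-1} = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha = 2\pi/m$ and $\xi = \exp(i\alpha)$. If $m > 2N$, then
$\xi, \dots, \xi^N$ have positive imaginary part, so $P(\xi) \neq 0$.
This gives (1).

For (2), note that $P(\xi) = P(\xi^2) = 0$ when $m$ is odd. With
$\phi_j = (j - N/2)\alpha$, it follows that
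$\sum b_j\cos\phi_j = \sum b_j\cos 2\phi_j = 0$. Subtracting, we get
$$\sum_j b_j\,(1 - \cos\phi_j)(1 + 2\cos\phi_j) = 0.$$
If $m > 3N/2$, then $|\phi_j| < 2\pi/3$ for all $j$. Every term is then
non-negative, and the term with $j = 0$ is positive, which is
impossible.

For (3), we have
$P(t) = \sum_{j \leq n} (b_j - b_{j-2})\,t^j(1 + t^2 + \cdots +
t^{2(n-j)})$. If $m > N+2$, then $(n+1)\alpha < \pi$, and
$$\xi^{-n}P(\xi) = \sum_{j=0}^{n} (b_j - b_{j-2})\,
\frac{\sin\big((n-j+1)\alpha\big)}{\sin\alpha} > 0. \qedhere$$
\end{proof}

\begin{corollary}[to \thmref{thm:formal}]\label{cor:even and Kahler}
\conjref{conj:2N} holds for every formal $X$ with
$H^{\mathrm{odd}}(X;\Q) = 0$, and for every simply connected compact
K\"ahler manifold.
\end{corollary}

\begin{proof}
Suppose the conjecture fails for a formal $X$, and take $m$ as in
\thmref{thm:formal}(2). If the cohomology is evenly graded, then
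$P_X(t) = P_X(-t)$. So $P_X$ also vanishes at the primitive roots of
unity of order $2m > 2N$, contrary to \lemref{lem:roots}(1).

A compact K\"ahler manifold is formal \cite{DGMS}. By Poincar\'e
duality and the hard Lefschetz theorem, its Betti numbers satisfy the
hypothesis of \lemref{lem:roots}(3). Hence $m = N+2$. This is
impossible, since $m$ is odd and $N$ is even.
\end{proof}

We can now collect the consequences for cyclic maps.

\begin{corollary}\label{cor:cyclic}
The set $G(A_\Q,X_\Q)$ is trivial in each of the following cases.
\begin{enumerate}
\item $H^j(A;\Q) = 0$ for all odd $j < 2N$, and $X$ is coformal, or
formal with evenly graded cohomology, or a compact K\"ahler manifold.
\item $H^j(A;\Q) = 0$ for all odd $j \leq 3N-3$, and $X$ is formal.
\item $A$ is arbitrary, $X$ is formal, and $P_X$ vanishes at no root of
unity.
\end{enumerate}
If in addition $A$ is a finite complex, then $G(A,X)$ is a finite set.
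\end{corollary}

\begin{proof}
By \corref{cor:coformal}, \corref{cor:even and Kahler} and
\thmref{thm:formal}, each summand in \thmref{thm:FL}(1) is zero. The
identification of $G(A,X_\Q)$ with $G(A_\Q,X_\Q)$, and the finiteness
assertion, are \cite[Lem.2.4, Lem.2.6]{L-S}.
\end{proof}

\section{Examples}\label{sec:examples}

We first check that the bound $2N$ and the hypothesis on the map cannot
be relaxed.

\begin{example}
Let $X = S^N$ with $N$ even. This space is coformal, and is formal with
evenly graded cohomology. For $N = 2$ it is also K\"ahler. Its model is
$\Lambda(x,v)$ with $dv = x^2$, and $v$ is terminal of degree $2N-1$.
So \thmref{thm:terminal} is sharp. The Whitehead square
$S^{2N-1} \to S^N$ is rationally cyclic and rationally non-trivial, so
the range of degrees in \corref{cor:cyclic}(1) is sharp as well. Here
the algebra $R$ of \secref{sec:terminal} is $\C[x]/(x^2-1)$, and the
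cocycle $x$ separates its two points.
\end{example}

\begin{example}
Let $X = S^3 \vee S^3$, which is both formal and coformal. There are
rationally non-trivial maps $S^q \to X$ for arbitrarily large odd $q$,
and each of them factors rationally through the $H$-space $S^q_\Q$. So
no bounded range of degrees suffices for the class of all maps that
factor through an $H$-space. Some further condition, such as being
cyclic, is needed in order to weaken the hypothesis on $A$ in
\thmref{thm:LS}.
\end{example}

The criterion of \corref{cor:cyclic}(3) is easy to apply.

\begin{example}
Suppose $X$ is formal, and one of its Betti numbers exceeds the sum of
all the others. Then $P_X$ has no root on the unit circle. So every
cyclic map into $X$, from any domain, is rationally trivial. By
contrast, $\C P^n$ has a Gottlieb element of weight $w = 2n+2$, and its
Poincar\'e polynomial is $(1-t^w)/(1-t^2)$. This also shows that the
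conclusion of \thmref{thm:weights} does not extend to all $w$th roots
of unity.
\end{example}

Our last example marks the limit of the method of
\secref{sec:formal}.

\begin{example}
For odd $k \geq 3$, the formal space $S^k \vee S^{2k}$ has Poincar\'e
polynomial $1 + t^k + t^{2k}$. This vanishes at the primitive roots of
unity of the odd order $m = 3k = 3N/2$. The space is no counterexample
to \conjref{conj:2N}, since its homotopy Lie algebra is free on two
generators and so has trivial centre. It does show that the exception
in \thmref{thm:formal}(2) cannot be excluded from the Betti numbers
alone.
\end{example}

Thus \conjref{conj:2N} remains open in general. A counterexample would
have no terminal element in the offending degree $q$, and would not be
coformal. If it were formal, it would have odd-degree cohomology and
would satisfy $2N < q \leq 3N-3$.

\end{document}
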